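\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\abs#1{\lvert#1\rvert}
\def\Abs#1{\bigl\lvert#1\bigr\rvert}
\def\calF{\mathcal{F}}
\def\E{\operatorname{\mathbb{E}}}
\def\V{\operatorname{\mathbb{V}}}
\def\Diam{\operatorname{diam}}
\def\esssup{\operatorname{ess\,sup}}

\begin{document}

\title{A short proof of the exponential estimates\\ for complex martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaev and McKay showed that the expected exponential of a bounded complex
martingale is determined, up to an explicit error, by its mean and
pseudovariance. We give a short proof of this theorem by bounding a power
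series term by term. The proof uses neither the complex version of
Hoeffding's lemma nor any machine computation. It lowers three of the four
constants in the error bound, and we show that the fourth is best possible.
We also prove the companion first order estimate, with its sharp constant,
by an argument that can be checked by hand.
\end{abstract}

\section{Introduction}\label{S:intro}

When the saddle-point method is used to count graphs, tournaments or integer
matrices, the main contribution often takes the form $\E e^Z$, where $Z$ is a
complex function of many random variables. If no single variable has much
influence, one expects the gaussian approximation
\[
   \E e^Z \approx e^{\E Z+\frac12\V Z},
   \qquad\text{where } \V Z=\E\,(Z-\E Z)^2 .
\]
Catoni~\cite{Catoni} proved estimates of this kind for real functions of
independent variables. The main theorem of Isaev and
McKay~\cite[Theorem~2.9]{IM} gives one for every bounded complex martingale.
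Its error is governed by the sum, over the steps of the martingale, of
\begin{equation}\label{old}
   \tfrac16R_k^3+\tfrac16R_kQ_k+\tfrac58R_k^4+\tfrac5{32}Q_k^2,
\end{equation}
where $R_k$ and $Q_k$ measure the effect of step $k$ on the conditional mean
and the conditional second moments. The theorem has been applied to graphs
with given degrees~\cite{IM} and to functions of random permutations~\cite{GIM}.
Expansions of higher order are now available~\cite{Isaev,IMZ}, but they assume
independence and do not contain the martingale result.

The only earlier proof we know is the original one. It splits each step of the
martingale into five terms, and controls them with the following tools.
\begin{itemize}\itemsep=0pt
\item[(a)] A complex version of Hoeffding's lemma. This is the subject of a
  separate paper~\cite{IMH}, where its proof involves a numerical minimization.
\item[(b)] Two inequalities for exponentials~\cite[Lemma~6.1]{IM}, one of which
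  is verified using Sturm sequences and a discriminant.
\item[(c)] A backward induction, with a further lemma for merging the errors.
\end{itemize}

We keep the framework of~\cite{IM}, which is to follow the conditional gaussian
approximation along the martingale and compare it with the one for the real
part. Our observation is that a step need not be split into special terms at
all: a single bound on mixed moments controls its whole power series. One
short calculus lemma then replaces (a) and~(b), and a telescoping sum
replaces~(c). In place of~\eqref{old} we obtain the smaller quantity
\[
   \tfrac1{18}R_k^3+\tfrac16R_kQ_k+\tfrac13R_k^4+\tfrac18Q_k^2 .
\]

\subsection{Summary of the paper}

Section~\ref{S:martin} proves the main theorem, using the calculus lemma in
the Appendix. Apart from standard facts about conditioning, the only result it
quotes is Jung's theorem on covering a plane set by a disk.

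Section~\ref{S:first}, which is not needed for the main theorem, treats the
first order estimate~\cite[Theorem~2.7]{IM}. For a martingale with one step
that estimate is the lemma in~(a), so we prove the lemma too. We follow the
outline of~\cite{IMH}, but a different intermediate inequality makes the
numerical minimization unnecessary.

\section{Exponentials of complex martingales}\label{S:martin}

All random variables in this paper are a.s.\ bounded, and all relations between
them are meant almost surely.

\subsection{Diameters and mixed moments}\label{S:diam}

The \textit{diameter} $\Diam Z$ of a complex random variable $Z$ is the diameter
of the support of its distribution. Jung's theorem~\cite{Jung} states that a
plane set of diameter at most $d$ lies in a closed disk of radius $d/\sqrt3$.
As noted in~\cite[Lemma~2.2]{IM}, it gives a bound on the variance; see
also~\cite{LM}. We use it in the following form.

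\begin{lemma}\label{moments}
Let $A,B$ be complex random variables with mean zero, $\Diam A\le r$ and
$\Diam B\le b$. Then, for nonnegative integers $j,\ell$ with $j+\ell\ge2$,
\[
   \abs{\E A^jB^\ell}\le\tfrac13\,r^jb^\ell .
\]
\end{lemma}
\begin{proof}
For $a$ in the support of $A$ we have $\abs a=\abs{\E(a-A)}\le r$. If $c$ is the
centre of the disk given by Jung's theorem, then
$\E\abs A^2=\E\abs{A-c}^2-\abs c^2\le\frac13r^2$. Likewise $\abs B\le b$ and
$\E\abs B^2\le\frac13b^2$. Bound all but two of the $j+\ell$ factors by $r$
or~$b$, and apply the Cauchy--Schwarz inequality to the remaining two.
\end{proof}

Next we sum these bounds over the exponential series, as is done in the
classical inequalities of Bernstein and Bennett~\cite{Bennett}.

\begin{lemma}\label{onestep}
Under the assumptions of Lemma~\ref{moments},
\[
   \Abs{\E e^{A+B}-e^{\frac12\E A^2}}
   \le \exp\bigl(\tfrac1{18}r^3+\tfrac13rb+\tfrac13r^4+\tfrac12b^2\bigr)-1 .
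\]
\end{lemma}
\begin{proof}
Put $v=\frac12\E A^2$. Expanding $e^Ae^B$ and using Lemma~\ref{moments}, we get
\[
   \Abs{\E e^{A+B}-1-v}
   \le \frac13\sum_{\substack{j+\ell\ge2\\ (j,\ell)\ne(2,0)}}
          \frac{r^jb^\ell}{j!\,\ell!}
   = \tfrac13\bigl(e^{r+b}-1-r-b-\tfrac12r^2\bigr).
\]
Write the right side as $e^h-1$. For $y\ge0$ we have $e^y-y\le e^{y^2}$; this is
obvious if $y\ge1$, and otherwise $e^y-y\le1+y^2$. Since
$\abs v\le\frac16r^2$, it follows that
\[
   \abs{e^v-1-v}\le e^{\abs v}-1-\abs v\le e^{r^4/36}-1 .
\]
The sum of the two bounds is at most $e^{h+r^4/36}-1$. By Lemma~\ref{calculus},
\[
   h\le\tfrac1{18}r^3+\tfrac1{32}r^4+\tfrac13rb+\tfrac5{12}r^2b+\tfrac7{24}b^2 .
\]
To finish, use $r^2b\le\frac12(r^4+b^2)$ and
$\frac1{32}+\frac5{24}+\frac1{36}<\frac13$.
\end{proof}

Now fix $\sigma$-fields $\calF_0\subseteq\cdots\subseteq\calF_n$, and write
\[
   \E_kZ=\E(Z\mid\calF_k),\qquad \V_kZ=\E_k(Z-\E_kZ)^2 .
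\]
For real $X$, let $\esssup(X\mid\calF_k)$ be the least $\calF_k$-measurable
upper bound for~$X$. The \textit{conditional diameter} $\Diam_kZ$ is the diameter
of the support of a regular conditional distribution of $Z$ given~$\calF_k$;
see~\cite[Chap.~6]{Kallenberg} for such distributions. Since the diameter of a
compact set is its greatest width, we have
\[
   \Diam_kZ=\sup_{\theta\in\mathbb{Q}}\,
   \bigl(\esssup(\Re(e^{-i\theta}Z)\mid\calF_k)
        +\esssup(-\Re(e^{-i\theta}Z)\mid\calF_k)\bigr).
\]
So $\Diam_kZ$ is $\calF_k$-measurable and agrees with the definition
in~\cite{IM}. By applying Lemma~\ref{onestep} to a regular conditional
distribution of the pair $(A,B)$, we see that it also holds with $\E_k$ and
$\Diam_k$ in place of $\E$ and $\Diam$, and with $\calF_k$-measurable $r$ and~$b$.

\subsection{Adding up the errors}

The next lemma turns estimates for single steps into an estimate for the whole
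martingale.

\begin{lemma}\label{adding}
For $0\le k\le n$, let $U_k$ and $Y_k$ be $\calF_k$-measurable, with $U_k$
complex and $Y_k\ge0$. For $1\le k\le n$, let $\delta_k\ge0$ be
$\calF_{k-1}$-measurable and suppose that
\begin{equation}\label{hyp}
   \abs{\E_{k-1}U_k-U_{k-1}}\le(e^{\delta_k}-1)Y_{k-1},
   \qquad \E_{k-1}Y_k\le e^{\delta_k}Y_{k-1}.
\end{equation}
Then $\abs{\E_0U_n-U_0}\le(S-1)Y_0$, where
$S=\esssup(e^{\delta_1+\cdots+\delta_n}\mid\calF_0)$.
\end{lemma}
\begin{proof}
Let $H_k=(Se^{-\delta_1-\cdots-\delta_k}-1)\,Y_k$. For $k\ge1$ the factor in
parentheses is nonnegative and $\calF_{k-1}$-measurable, so the second
inequality in~\eqref{hyp} gives
\[
   \E_{k-1}H_k\le H_{k-1}-(e^{\delta_k}-1)Y_{k-1}.
\]
The first inequality now gives $\abs{\E_0(U_k-U_{k-1})}\le\E_0(H_{k-1}-H_k)$.
Sum over~$k$, and use $H_0=(S-1)Y_0$ and $H_n\ge0$.
\end{proof}

\subsection{The second order estimate}

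We can now prove the main theorem. Replacing~\eqref{delta} by the larger
quantity~\eqref{old} gives exactly~\cite[Theorem~2.9]{IM}.

\begin{thm}\label{main}
Let $Z_0,\ldots,Z_n$ be a bounded complex martingale with respect to
$\calF_0,\ldots,\calF_n$. For $1\le k\le n$, put
\begin{align}
   R_k&=\Diam_{k-1}Z_k,\notag\\
   Q_k&=\max\bigl\{\Diam_{k-1}\E_k(Z_n-Z_k)^2,\;
                   \Diam_{k-1}\E_k(\Re Z_n-\Re Z_k)^2\bigr\},\notag\\
   \delta_k&=\tfrac1{18}R_k^3+\tfrac16R_kQ_k+\tfrac13R_k^4+\tfrac18Q_k^2.
   \label{delta}
\end{align}
Then there are $\calF_0$-measurable random variables $L,L'$ such that
\begin{align*}
   \E_0e^{Z_n}&=e^{Z_0+\frac12\V_0Z_n}+L\,e^{\Re Z_0+\frac12\V_0(\Re Z_n)}\\
      &=e^{Z_0+\frac12\V_0Z_n}\bigl(1+L'e^{\frac12\V_0(\Im Z_n)}\bigr)
\end{align*}
and
\[
   \abs L=\abs{L'}\le
   \esssup\bigl(e^{\delta_1+\cdots+\delta_n}\bigm|\calF_0\bigr)-1 .
\]
\end{thm}
\begin{proof}
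Put $X_k=\Re Z_k$. We verify~\eqref{hyp} for
\[
   U_k=e^{Z_k+\frac12\V_kZ_n},\qquad Y_k=e^{X_k+\frac12\V_kX_n}.
\]
Fix $k\ge1$ and define
\[
   A=Z_k-Z_{k-1},\qquad B=\tfrac12(\V_kZ_n-\E_{k-1}\V_kZ_n),\qquad
   M=e^{Z_{k-1}+\frac12\E_{k-1}\V_kZ_n}.
\]
Recall that $\V_kZ_n=\E_k(Z_n-Z_k)^2$. Thus, given $\calF_{k-1}$, the variables
$A$ and $B$ have mean zero, and their diameters are at most $R_k$ and
$\frac12Q_k$ respectively. Squaring $Z_n-Z_{k-1}=(Z_n-Z_k)+A$ and using
$\E_k(Z_n-Z_k)=0$, we obtain
\begin{equation}\label{total}
   \V_{k-1}Z_n=\E_{k-1}\V_kZ_n+\E_{k-1}A^2 .
\end{equation}
Hence
\[
   U_k=Me^{A+B},\qquad U_{k-1}=Me^{\frac12\E_{k-1}A^2}.
\]
Since $\Re(z^2)\le(\Re z)^2$, we have $\Re\V_kZ_n\le\V_kX_n$. Identity
\eqref{total} for the martingale $(X_k)$ gives $\E_{k-1}\V_kX_n\le\V_{k-1}X_n$.
Therefore $\abs M\le Y_{k-1}$. As $M$ is $\calF_{k-1}$-measurable,
Lemma~\ref{onestep} with $r=R_k$ and $b=\frac12Q_k$ yields
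\[
   \abs{\E_{k-1}U_k-U_{k-1}}\le(e^{\delta_k}-1)Y_{k-1}.
\]
We also have $\Diam_{k-1}X_k\le R_k$ and $\Diam_{k-1}\V_kX_n\le Q_k$, so the same
argument applies to $(X_k)$. It gives the last inequality with $Y$ in place
of~$U$, which implies the second part of~\eqref{hyp}.

Since $U_n=e^{Z_n}$, Lemma~\ref{adding} gives the stated bound on
$L=(\E_0e^{Z_n}-U_0)/Y_0$. Finally,
$Y_0=\abs{U_0}\,e^{\frac12\V_0(\Im Z_n)}$, so we can take $L'=L\,\abs{U_0}/U_0$.
\end{proof}

\begin{remark}
The coefficient of $R_kQ_k$ cannot be lowered, whatever values are given to the
other three. Let $\omega$ be a uniformly random cube root of unity, and let
$\varepsilon_2,\ldots,\varepsilon_n$ be uniformly random signs, all independent.
For $r,q>0$, consider the martingale
\[
   Z_0=0,\qquad
   Z_k=\frac{r\omega}{\sqrt3}
     +\omega\Bigl(\frac{q}{\sqrt3\,(n-1)}\Bigr)^{1/2}\sum_{j=2}^k\varepsilon_j
   \quad(1\le k\le n),
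\]
with the $\sigma$-fields it generates. Then $\V Z_n=0$, $R_1=r$ and $Q_1=q$,
while $R_k=O(n^{-1/2})$ and $Q_k=0$ for $k\ge2$. As $n\to\infty$, the total
contribution of the steps $k\ge2$ to the error bound tends to zero, and
\[
   \E e^{Z_n}\to\E\exp\bigl((r\omega+\tfrac12q\bar\omega)/\sqrt3\,\bigr).
\]
Now put $q=r^{3/2}$ and let $r\to0$. The limit above is $1+\frac16rq+O(r^3)$ and
$\V(\Re Z_n)\to0$, so $L\sim\frac16rq$. On the other hand, $r^3$, $r^4$ and
$q^2$ are all $o(rq)$.
\end{remark}

\section{The first order estimate}\label{S:first}

In this section we use Hoeffding's lemma~\cite{Hoeffding}: if $X$ is real, with
$\E X=0$ and $\Diam X\le d$, then $\E e^X\le e^{d^2/8}$. Our task is to prove its
complex version. As in~\cite{IMH}, small and large diameters are treated
separately.

\subsection{Small diameter}

The idea of perturbing the probabilities of three non-collinear points comes
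from~\cite{IMH}. There it is applied to $\abs{\E e^{Z-\E Z}-1}$, and one must
first show that $\Re\E e^{Z-\E Z}>0$, which is the numerical step. We avoid this
by moving part of the bound onto $\E\abs{e^Z}$, which is linear in the
distribution.

\begin{lemma}\label{small}
Let $0<d\le\sqrt{10}$ and $s=\frac18d^2$, and define
\[
   \alpha=s\int_0^1te^{s(t-1)}\,dt,\qquad \beta=s\int_0^1(1-t)e^{st}\,dt .
\]
Then every complex random variable $Z$ with $\Diam Z\le d$ satisfies
\begin{equation}\label{linear}
   \Abs{\E e^Z-e^{\E Z}}\le\alpha\E\abs{e^Z}+\beta\,\abs{e^{\E Z}} .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $Z$ is supported on a line. Translating $Z$ multiplies both
sides by the same factor, so we may take $Z=\zeta T$, where $\abs\zeta=1$ and $T$
is real with mean zero. We may assume that $T$ is not constant and, by
continuity, that $c=\Re\zeta\ne0$. Put $X=cT=\Re Z$ and $K=\E e^X$, so that
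$0<\log K\le c^2s$ by Hoeffding's lemma. The identity
$e^z-1-z=z^2\int_0^1(1-t)e^{tz}\,dt$ gives $\abs{e^Z-1-Z}\le c^{-2}(e^X-1-X)$.
Consequently
\[
   \abs{\E e^Z-1}\le\frac{K-1}{c^2}\le s\,\frac{K-1}{\log K}
   =s\int_0^1K^t\,dt\le\alpha K+\beta,
\]
where the last step uses $(Ke^{-s})^t\le tKe^{-s}+1-t$. This is~\eqref{linear}.

Next, fix a finite set of diameter at most $d$ and a real number $\theta$. Among
all distributions of $Z$ on this set, choose one that maximizes
\[
   \varPsi=\E\bigl(\Re e^{Z-i\theta}-\alpha\abs{e^Z}\bigr)-G(\E Z),
   \quad\text{where } G(x+iy)=e^x\bigl(\beta+\cos(y-\theta)\bigr).
\]
The number $\beta=(e^s-1-s)/s$ increases with $s$. Since $s\le\frac54$ and
$e^{5/4}<\frac72$, we have $\beta<1$. So the Hessian determinant of $G$, which is
\[
   -e^{2x}\bigl(1+\beta\cos(y-\theta)\bigr),
\]
is negative, and at every point $G$ has a negative second derivative in some
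direction. Suppose that the support of our distribution contains three
non-collinear points. By changing their probabilities linearly, we can move
$\E Z$ both ways in that direction. The first term of $\varPsi$ changes
linearly, so $\varPsi$ has a positive second derivative, contrary to maximality.

The support is therefore collinear, and the first paragraph shows that the
maximum of $\varPsi$ is at most~$0$. As $\theta$ was arbitrary, \eqref{linear}
holds whenever $Z$ takes finitely many values. A general $Z$ is a uniform limit
of such variables with values in the support of~$Z$.
\end{proof}

\subsection{Large diameter}

The argument in this subsection is that of~\cite[Section~2.2]{IMH}. We have
replaced two technical bounds, stated there without proof, by the single
bound~\eqref{three}.

\begin{lemma}\label{large}
If $d\ge\sqrt{10}$, $\E Z=0$ and $\Diam Z\le d$, then
$\abs{\E Ze^Z}\le\frac14d^2e^{d^2/8}$.
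\end{lemma}
\begin{proof}
By Jung's theorem, $\abs{Z-c}\le\rho=d/\sqrt3$ for some $c\in\mathbb{C}$. Put
$C=\E e^Z$ and $N=(\E\abs{e^Z}^2)^{1/2}$. Writing $Z=(Z-c)+c$ and applying
Hoeffding's lemma to $\Re Z$, we get
\[
   \abs{\E Ze^Z}\le\rho\,e^{d^2/8}+\abs{cC}.
\]
By the Cauchy--Schwarz inequality, we also have
\[
   \abs{\E Ze^Z}=\abs{\E Z(e^Z-C)}
   \le\sqrt{(\rho^2-\abs c^2)(N^2-\abs C^2)}\le\rho N-\abs{cC}.
\]
Averaging the two bounds gives $\abs{\E Ze^Z}\le\frac12\rho\,(e^{d^2/8}+N)$.

For some $p\in[0,1]$, the variable $\Re Z$ lies in $[-pd,(1-p)d]$. By convexity
and the inequality $xe^{-x}\le e^{-1}$,
\[
   N^2\le(1-p)e^{-2pd}+pe^{2(1-p)d}\le1+\frac{e^{2d-1}}{2d}.
\]
Since $d\,e^{(d-4)^2/4}\ge d+\frac34(d-4)^2\ge\frac{11}3$, it follows that
\begin{equation}\label{three}
   N^2e^{-d^2/4}\le e^{-5/2}+\frac{e^3}{2d\,e^{(d-4)^2/4}}
   \le e^{-5/2}+\tfrac3{22}e^3<3 .
\end{equation}
Thus $\abs{\E Ze^Z}\le\frac16(3+\sqrt3\,)\,d\,e^{d^2/8}$, and
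$\frac16(3+\sqrt3\,)<0.79<\frac14d$.
\end{proof}

\begin{cor}[Isaev and McKay~\cite{IMH}]\label{complexH}
If $\E Z=0$ and $\Diam Z\le d$, then $\abs{\E e^Z-1}\le e^{d^2/8}-1$.
\end{cor}
\begin{proof}
We may assume $d>0$. Put $s=\frac18d^2$. If $d\le\sqrt{10}$, then
Lemma~\ref{small} and Hoeffding's lemma give
$\abs{\E e^Z-1}\le\alpha e^s+\beta=e^s-1$. Otherwise, put $\tau=\sqrt{10}/d$.
Apply the case just proved to $\tau Z$, and Lemma~\ref{large} to $tZ$ for
$\tau\le t\le1$, to obtain
\begin{align*}
   \abs{\E e^Z-1}&\le\abs{\E e^{\tau Z}-1}+\int_\tau^1\abs{\E Ze^{tZ}}\,dt\\
   &\le e^{s\tau^2}-1+\int_\tau^12st\,e^{st^2}\,dt=e^s-1.\qedhere
\end{align*}
\end{proof}

\subsection{From one step to the martingale}

\begin{thm}[{Isaev and McKay~\cite[Theorem~2.7]{IM}}]
In the setting of Theorem~\ref{main}, we have $\E_0e^{Z_n}=e^{Z_0}(1+K)$, where
$K$ is $\calF_0$-measurable and
\[
   \abs K\le\esssup\bigl(e^{\frac18\sum_{k=1}^nR_k^2}\bigm|\calF_0\bigr)-1 .
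\]
\end{thm}
\begin{proof}
Apply Corollary~\ref{complexH} to the conditional distributions of
$Z_k-Z_{k-1}$ and of its real part, given $\calF_{k-1}$. This shows
that~\eqref{hyp} holds for $U_k=e^{Z_k}$ and $Y_k=\abs{U_k}$, with
$\frac18R_k^2$ in the role of~$\delta_k$. Now use Lemma~\ref{adding}.
\end{proof}

\section{Appendix}

It remains to prove the inequality used in Lemma~\ref{onestep}. The bound on
the second derivative imitates Hoeffding's proof of his lemma~\cite{Hoeffding}.

\begin{lemma}\label{calculus}
For $r,b\ge0$, let $g(r,b)=1+\frac13\bigl(e^{r+b}-1-r-b-\frac12r^2\bigr)$ and
$h=\log g$. Then
\[
   h(r,b)\le\tfrac1{18}r^3+\tfrac1{32}r^4
      +\bigl(\tfrac13r+\tfrac5{12}r^2\bigr)b+\tfrac7{24}b^2 .
\]
\end{lemma}
\begin{proof}
Subscripts denote partial derivatives. Since $g\ge1$ and $g_{bb}=g_b+\frac13$,
\[
   h_{bb}=h_b-h_b^2+\frac1{3g}\le\frac14+\frac13=\frac7{12}.
\]
By Taylor's theorem, $h(r,b)\le h(r,0)+h_b(r,0)\,b+\frac7{24}b^2$.

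Put $T=\sum_{j\ge3}r^j/j!$. If $r\le2$, then each term of this series is at most
half the previous one, so $T\le\frac13r^3$. Hence, for all $r\ge0$,
\[
   \frac{T}{3+T}\le\min\bigl\{1,\tfrac18r^3\bigr\}\le\tfrac14r^2 .
\]
It follows that
\[
   h_r(r,0)=\frac{\frac12r^2+T}{3+T}\le\tfrac16r^2+\tfrac18r^3,
   \qquad
   h_b(r,0)=\frac{r+\frac12r^2+T}{3+T}\le\tfrac13r+\tfrac5{12}r^2 .
\]
Integrating the first bound from $h(0,0)=0$ gives
$h(r,0)\le\frac1{18}r^3+\frac1{32}r^4$, and the lemma follows.
\end{proof}

\end{document}
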